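\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\jm}{j\mbox{-}\min}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Sums of order statistics and the Karhunen--Lo\`eve basis:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian vector in $\R^n$ whose coordinates are independent,
and let $Y$ be its image under an orthogonal map. We give a short, self-contained proof that
$$
 \E\sum_{j=1}^k \jm_{i\leq n} X_i^2 \leq 6\,\E\sum_{j=1}^k \jm_{i\leq n} Y_i^2,
 \qquad 1\leq k\leq n,
$$
where $\jm$ stands for the $j$-th smallest term. With a universal constant in place of $6$,
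this is the theorem of Litvak and Tikhomirov on the near optimality of the Karhunen--Lo\`eve
basis for nonlinear approximation. The same argument gives their comparison inequality for
independent and dependent coordinates, under fewer assumptions and with the best possible constant.
\end{abstract}

\section{Introduction}

This note concerns a problem of S.~Mallat and O.~Zeitouni \cite{MZ} which dates from 2000.
Write $\jm_{i\leq n} z_i$ for the $j$-th term of the non-decreasing rearrangement of
$z_1,\dots,z_n$. Consider a centered Gaussian vector $X$ in $\R^n$ with independent coordinates
of arbitrary variances, an orthogonal matrix $T$, and the vector $Y=TX$.

\smallskip

{\it Does the inequality
\begin{equation}\label{question}
 \E\sum_{j=1}^k \jm_{i\leq n} X_i^2 \leq \E\sum_{j=1}^k \jm_{i\leq n} Y_i^2
\end{equation}
hold for all $X$, $T$ and $k\leq n$?}

\smallskip

The question comes from signal approximation (see \cite[Chapter~9]{M}). One expands a Gaussian
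signal in an orthonormal basis and stores only the $n-k$ coefficients of largest absolute value.
The left side of \eqref{question} is the resulting mean square error in the
{\it Karhunen--Lo\`eve basis}, which diagonalizes the covariance. The right side is the error in
an arbitrary basis. If the positions of the stored coefficients have to be fixed in advance, the
optimality of the Karhunen--Lo\`eve basis is classical. Inequality \eqref{question} would mean that
this basis remains optimal when the positions depend on the signal.

Mallat and Zeitouni proved \eqref{question} for $k=n-1$. A.~E.~Litvak and K.~Tikhomirov
\cite[Theorem~1.1]{LT} proved it for all $k$ with an additional universal factor on the right side.
As far as we know, \eqref{question} itself is open, and we do not settle it. Our purpose is to give a
short proof of the Litvak--Tikhomirov theorem, in the following explicit form.

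\begin{theo}\label{main}
Suppose that $X$ is a centered Gaussian vector in $\R^n$ with independent coordinates and that
$Y=TX$ for an orthogonal matrix $T$. Then for $1\leq k\leq n$,
$$
 \E\sum_{j=1}^k \jm_{i\leq n} X_i^2 \leq 6\,\E\sum_{j=1}^k \jm_{i\leq n} Y_i^2 .
$$
\end{theo}

The proof in \cite{LT} bounds each order statistic of a dependent vector from below, by means of
truncations and quantiles. It bounds the sum for an independent vector from above, by means of a balanced
partition of the indices into $k$ blocks. A summation lemma matches the two bounds, and the
Marshall--Proschan inequality \cite{MP} accounts for the matrix $T$. The resulting constant exceeds $10^4$.

We do not use these tools, and we never estimate an individual order statistic. The proof has two steps.
First, the sum of the $k$ smallest terms is at least $k\theta-\sum_i(\theta-z_i)_+$ for every threshold
$\theta$. The expectation of this lower bound involves only one-dimensional distributions, and Jensen's
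inequality shows that it cannot decrease when $X$ is replaced by $Y$. Second, for independent coordinates
and a suitable $\theta$, the lower bound loses at most a factor $6$ in expectation. This follows from a
differential inequality for exponential variables (Lemma~\ref{clocks}).

The second step also gives the other principal result of \cite{LT}, with the optimal constant.

\begin{theo}\label{gauss-comp}
Let $p>0$, $1\leq k\leq n$ and $x_1,\dots,x_n>0$. Suppose that each of the variables $\xi_i$, $\eta_i$,
$i\leq n$, is standard Gaussian and that $\xi_1,\dots,\xi_n$ are independent. Then, whatever the joint
distribution of $\eta_1,\dots,\eta_n$,
$$
 \E\sum_{j=1}^k \jm_{i\leq n}|x_i\xi_i|^p \leq \Gamma(2+p)\,\E\sum_{j=1}^k \jm_{i\leq n}|x_i\eta_i|^p .
$$
For no $p$ and $k$ can $\Gamma(2+p)$ be replaced by a smaller constant independent of $n$.
\end{theo}

For $k=1$ this inequality is due to Gordon, Litvak, Sch\"utt and Werner \cite{GLSW1,GLSW2}. For general $k$ it
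was obtained in \cite[Theorem~1.2]{LT} with the factor $6(Cp)^p$. Corollary~\ref{comp} below covers
non-Gaussian variables as well. An example of R.~van~Handel (see \cite{MZ}) shows that the factor cannot
be $1$ even for jointly Gaussian $\eta_i$'s; see \cite{K} for recent work on that case.

Several of our ingredients come from earlier work. The first step is the threshold relaxation of
Gao, Ji and Liu \cite[Section~3.1]{GJL}, rewritten for the smallest coordinates. They use it to compare
the expected sums of the $d$ {\it largest} squares up to a factor $1+O(d^{-1/2})$. As they point out,
this does not give a multiplicative comparison of the errors. The tail conditions \eqref{tails}, and the
idea of treating the coordinates of smallest variance separately, are taken from \cite{GLSW2,LT}.
The quantity $M$ in the proof of Theorem~\ref{threshold} appears, up to constants, in
\cite[Remark~5.2]{LT}. Lemma~\ref{clocks} can also be derived from a theorem of Pledger and Proschan
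\cite{PP} (see Remark~\ref{rem-pp}); we prove it directly. Our contribution is the observation that this
lemma matches the threshold bound up to the factor $\Gamma(2+p)$, for every $k$.

Section~\ref{prelim} records three elementary facts. Section~\ref{sums} contains the estimate for
independent coordinates, and Section~\ref{proof} deduces Theorem~\ref{main} from it.
Section~\ref{sharp}, which is not needed for Theorem~\ref{main}, shows that the constant in
Theorem~\ref{gauss-comp} is optimal.

\section{Notation and preliminaries}\label{prelim}

We write $a_+=\max(a,0)$, $|I|$ for the number of elements of a set $I$, and $\chi_A$ for the indicator of an
event $A$. For a vector $z=(z_i)_{i\leq n}$ with non-negative coordinates, $p>0$ and $0\leq k\leq n$, put
$z^p:=(z_i^p)_{i\leq n}$ and
$$
 S_k(z):=\sum_{j=1}^k \jm_{i\leq n} z_i=\min_{|I|=k}\,\sum_{i\in I}z_i .
$$
If $|I|=k$, then $\sum_{i\in I}z_i=k\theta-\sum_{i\in I}(\theta-z_i)$ for every $\theta$. Hence
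\begin{equation}\label{lower}
 S_k(z)\geq k\theta-\sum_{i=1}^n(\theta-z_i)_+ .
\end{equation}
Next, let $N(t):=|\{i:\, z_i\leq t\}|$. Exactly $(k-N(t))_+$ of the $k$ smallest coordinates exceed $t$, so
\begin{equation}\label{layer}
 S_k(z^p)=\int_0^\infty (k-N(t))_+\; p\,t^{p-1}\,dt .
\end{equation}
Finally, let $g$ be a standard Gaussian variable and $c:=\sqrt{2/\pi}$. Then
\begin{equation}\label{gauss}
 \PP(|g|\leq t)\leq ct \quad\mbox{ and }\quad \PP(|g|>t)\leq e^{-ct},\qquad t\geq 0 .
\end{equation}
The first bound holds because the density $ce^{-t^2/2}$ of $|g|$ is at most $c$. For the second, note that
$G(t):=\PP(|g|>t)=c\int_0^\infty e^{-(t+u)^2/2}\,du\leq e^{-t^2/2}$, whence $G'(t)=-ce^{-t^2/2}\leq -c\,G(t)$.

\section{Bounds for sums of order statistics}\label{sums}

The main result of this section reverses \eqref{lower}, in expectation, for independent coordinates.
For Theorem~\ref{main} we only need the case $p=2$, $V=Z$.

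\begin{theo}\label{threshold}
Let $p>0$, $1\leq k\leq n$ and $\lambda_1,\dots,\lambda_n>0$. Let $Z$ and $V$ be random vectors in
$[0,\infty)^n$ such that
\begin{equation}\label{tails}
 \PP(Z_i>t)\leq e^{-\lambda_i t}\quad\mbox{ and }\quad \PP(V_i\leq t)\leq \lambda_i t,
 \qquad t\geq 0,\ i\leq n .
\end{equation}
If the coordinates of $Z$ are independent, then for some $\theta>0$,
$$
 \E S_k(Z^p)\leq \Gamma(2+p)\Big(k\theta-\sum_{i=1}^n\E(\theta-V_i^p)_+\Big).
$$
\end{theo}

We start with a lemma. Think of $Z_i$ as the time at which a clock of rate $\lambda_i$ rings.
If the rates are at most $1$ and add up to $r$, then after $N$ rings the remaining clocks still have
total rate at least $r-N$.

\begin{lem}\label{clocks}
Let $\lambda_1,\dots,\lambda_m\in(0,1]$ be numbers whose sum $r$ is an integer. Let $Z_1,\dots,Z_m$ be
independent non-negative variables with $\PP(Z_i>t)\leq e^{-\lambda_i t}$ for all $t\geq0$. Then for every $p>0$,
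$$
 \E S_r(Z^p)\leq \Gamma(1+p)\, r .
$$
\end{lem}

\begin{proof}
Since $S_r$ is non-decreasing in each coordinate, we may assume that
$q_i:=\PP(Z_i>t)$ equals $e^{-\lambda_i t}$ for all $t\geq 0$. Let $N:=|\{i:\,Z_i\leq t\}|$, and let $N_i$ be
the same count with the index $i$ omitted. The function $\varphi(t):=\E(r-N)_+$ is a polynomial in
$q_1,\dots,q_m$. We have
$$
 (r-N)_+=(r-1-N_i)_+ +\chi_{\{Z_i>t\}}\,\chi_{\{N_i<r\}},
$$
and $N_i$ is independent of $Z_i$. Thus the partial derivative of this polynomial with respect to $q_i$ is
$\PP(N_i<r)$. By the chain rule, and because $N_i=N$ when $Z_i>t$,
$$
 -\varphi'(t)=\sum_{i=1}^m\lambda_i\,\PP(Z_i>t)\,\PP(N_i<r)
 =\E\Big(\chi_{\{N<r\}}\sum_{i:\,Z_i>t}\lambda_i\Big).
$$
The last sum equals $r-\sum_{i:\,Z_i\leq t}\lambda_i\geq r-N$. Therefore $-\varphi'\geq\varphi$, and since
$\varphi(0)=r$, we get $\varphi(t)\leq re^{-t}$. Now \eqref{layer} gives
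$$
 \E S_r(Z^p)\leq r\int_0^\infty e^{-t}\,p\,t^{p-1}\,dt=\Gamma(1+p)\,r. \qedhere
$$
\end{proof}

\begin{rem}\label{rem-pp}
The formula for $\varphi'$ is an instance of the Margulis--Russo formula. Pledger and Proschan \cite{PP} showed that
each order statistic of independent exponential variables becomes stochastically larger when the vector of
rates is replaced by one that majorizes it. The lemma corresponds to the limiting case in which the new vector
consists of $r$ ones and $m-r$ zeros.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{threshold}]
By continuity, there is $\tau>0$ with $\sum_{i}\min(1,\lambda_i\tau)=k$. Replacing $Z$, $V$, $\lambda_i$ by
$Z/\tau$, $V/\tau$, $\lambda_i\tau$, we may assume that $\tau=1$. With this normalization we take $\theta=1$. Put
$$
 B:=\{i:\,\lambda_i\geq1\},\qquad r:=k-|B|=\sum_{i\notin B}\lambda_i,\qquad
 M:=r+\sum_{i\in B}\lambda_i^{-p}.
$$

To bound $S_k(Z^p)$, select all the coordinates in $B$ and the $r$ smallest ones outside $B$
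(if $r=0$, there are none outside $B$). By \eqref{tails}, $\E Z_i^p\leq\Gamma(1+p)\lambda_i^{-p}$.
Lemma~\ref{clocks} applies to the coordinates outside $B$, and so
\begin{equation}\label{up}
 \E S_k(Z^p)\leq \sum_{i\in B}\E Z_i^p+\E S_r\big((Z_i^p)_{i\notin B}\big)\leq \Gamma(1+p)\,M .
\end{equation}

On the other hand, $k=|B|+r$ and $\PP(V_i\leq t)\leq\min(1,\lambda_it)$. Hence
\begin{align*}
 k-\sum_{i=1}^n\E(1-V_i^p)_+
 &=\int_0^1\Big(k-\sum_{i=1}^n\PP(V_i\leq t)\Big)\,p\,t^{p-1}\,dt\\
 &\geq\int_0^1\Big(r(1-t)+\sum_{i\in B}(1-\lambda_it)_+\Big)\,p\,t^{p-1}\,dt=\frac{M}{1+p},
\end{align*}
where we used that $\int_0^1(1-\lambda t)_+\,p\,t^{p-1}\,dt=\lambda^{-p}/(1+p)$ for $\lambda\geq1$.
Together with \eqref{up} and the identity $(1+p)\Gamma(1+p)=\Gamma(2+p)$, this proves the theorem.
\end{proof}

As a consequence we recover the general comparison inequality \cite[Theorem~5.4]{LT}, with a smaller
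constant and without the doubling condition on distribution functions assumed there.

\begin{cor}\label{comp}
Let $p,\alpha,\beta>0$, $1\leq k\leq n$ and $x_1,\dots,x_n>0$. Suppose that
$\PP(|\xi_i|>t)\leq e^{-\beta t}$ and $\PP(|\eta_i|\leq t)\leq\alpha t$ for all $t\geq0$ and $i\leq n$,
and that $\xi_1,\dots,\xi_n$ are independent. Then
$$
 \E\sum_{j=1}^k \jm_{i\leq n}|x_i\xi_i|^p \leq
 \Gamma(2+p)\Big(\frac{\alpha}{\beta}\Big)^p\,\E\sum_{j=1}^k \jm_{i\leq n}|x_i\eta_i|^p .
$$
\end{cor}

\begin{proof}
Apply Theorem~\ref{threshold} with $Z_i=\beta x_i|\xi_i|$, $V_i=\alpha x_i|\eta_i|$ and $\lambda_i=1/x_i$.
Then apply \eqref{lower} to $V^p$.
\end{proof}

By \eqref{gauss}, the choice $\alpha=\beta=c$ gives the inequality in Theorem~\ref{gauss-comp}.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $T=(t_{ij})$ and $a_j:=\E X_j^2$. We may assume that all $a_j$ are positive: otherwise add to $X$
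an independent standard Gaussian vector multiplied by $\varepsilon$, and let $\varepsilon\to0$.
Write $X^2=(X_i^2)_{i\leq n}$ and $Y^2=(Y_i^2)_{i\leq n}$.

By \eqref{gauss}, the variables $Z_i=V_i=|X_i|$ satisfy \eqref{tails} with $\lambda_i=c/\sqrt{a_i}$.
Since $\Gamma(4)=6$, Theorem~\ref{threshold} with $p=2$ provides $\theta>0$ such that
$$
 \E S_k(X^2)\leq 6\Big(k\theta-\sum_{j=1}^n\psi(a_j)\Big),\quad\mbox{ where }\quad
 \psi(a):=\E(\theta-ag^2)_+ .
$$
The function $\psi$ is convex, being an average of convex functions. Each $Y_i$ is a centered Gaussian
variable with variance $\sum_j t_{ij}^2a_j$, and all rows and columns of the matrix $(t_{ij}^2)$ add up
to $1$. By Jensen's inequality,
$$
 \sum_{i=1}^n\E(\theta-Y_i^2)_+=\sum_{i=1}^n\psi\Big(\sum_{j=1}^n t_{ij}^2a_j\Big)
 \leq\sum_{i=1}^n\sum_{j=1}^n t_{ij}^2\,\psi(a_j)=\sum_{j=1}^n\psi(a_j).
$$
The last two displays and \eqref{lower} give
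$$
 \E S_k(X^2)\leq 6\Big(k\theta-\sum_{i=1}^n\E(\theta-Y_i^2)_+\Big)\leq 6\,\E S_k(Y^2),
$$
as required. \qed

\section{Optimality of the constant in Theorem~\ref{gauss-comp}}\label{sharp}

First let $k=1$ and $x_1=\dots=x_n=1$. Put $F(t):=\PP(|g|\leq t)$, so that $F(t)/t\to c$ as $t\to0$.
By \eqref{gauss} and dominated convergence, as $n\to\infty$,
$$
 (cn)^p\,\E\min_{i\leq n}|\xi_i|^p=\int_0^\infty\Big(1-F\Big(\frac{t}{cn}\Big)\Big)^n p\,t^{p-1}\,dt
 \longrightarrow\Gamma(1+p).
$$
For the $\eta_i$'s we use a standard maximally dependent coupling (cf.\ \cite{LR}). Let $U$ be uniform on
$[0,1)$, let $U_i$ be the fractional part of $U+i/n$, and set $\eta_i:=\sigma F^{-1}(U_i)$, where
$\sigma$ is a symmetric random sign independent of $U$. Each $\eta_i$ is standard Gaussian, and
$\min_i U_i$ is uniform on $[0,1/n)$. Thus
$$
 (cn)^p\,\E\min_{i\leq n}|\eta_i|^p=\int_0^1\big(cn\,F^{-1}(u/n)\big)^p\,du\longrightarrow\frac1{1+p}.
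$$
The ratio of the two expectations tends to $\Gamma(2+p)$. For $k>1$, adjoin $k-1$ further coordinates and
let their weights $x_i$ tend to $0$. The sums of the $k$ smallest terms then converge in mean to the two minima above.
This completes the proof of Theorem~\ref{gauss-comp}.

\begin{rem}
The example says nothing about the best constant in Theorem~\ref{main}, which is conjecturally $1$.
With $p=2$ it does show that an argument giving a constant below $6$ must use more about $Y$ than the
distributions of its individual coordinates.
\end{rem}

\end{document}
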